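\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\Wb}{\overline{\mathcal W}}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\Cospan}{\mathsf{Cospan}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Corel}{\mathsf{Corel}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Prop}{\mathbf{Prop}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}{Assumption}

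\begin{document}

\title[The pushout of spans and cospans]{The Pushout of Spans and Cospans:\\
corelations, Mal'cev categories, and abelian reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fong and Zanasi construct categories of corelations as pushouts of spans and
cospans, assuming that certain comparison maps lie in the monic class of a
factorisation system. We compute the pushout without the factorisation system
and without the condition on comparison maps. For props whose monoidal product
is the coproduct, it is always a category of generalised corelations, and this
gives necessary and sufficient conditions for their construction to work. When
the spans include the split monos, the result is the category of relations of an
exact Mal'cev category, obtained by a calculus of fractions. For every category
with pullbacks, pushouts and a zero object, the pushout of all spans and all
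cospans is the category of relations of its universal abelian quotient. We show
by example that without a zero object this pushout need not be a category of
relations or corelations.
\end{abstract}

\maketitle

\section{Introduction}

Many calculi of string diagrams are interpreted in a category of relations or
corelations. One way to axiomatise such a category is to axiomatise spans and
cospans separately and then take the union of the two theories. This works for
linear relations \cite{BSZ} and for equivalence relations \cite{Zan}. Fong and
Zanasi \cite[Theorem 3.1]{FZ} identified the common pattern: for a suitable
subcategory $\A$ of a category $\C$, there is a pushout
\begin{equation}\tag{$\star$}\label{eq:star}
\vcenter{\xymatrix@R=18pt@C=40pt{
\A+_{|\A|}\A^\op \ar[r]\ar[d] & \Span(\A)\ar[d]\\
\Cospan(\C)\ar[r] & \Corel(\C).}}
\end{equation}
They assume that $\C$ has pullbacks, pushouts and a factorisation system
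$(\E,\M)$, that $\M$ is a pushout-stable class of monos, and that $\A$ contains
$\M$ and is stable under pullback. Their decisive hypothesis is that, for every
cospan in $\A$, the \emph{comparison map} from the pushout of its pullback to
its apex lies in $\M$.

The union of the two theories makes sense whether or not these hypotheses hold.
What does it present? One would like the answer to be a category of corelations
in every case. We show that this is true in the monoidal and pointed settings,
and false in general. More precisely:
\begin{itemize}
\item The comparison maps generate their own notion of corelation. The pushout
is the category of these corelations in three situations: that of \cite{FZ},
the cocartesian monoidal one, and the pointed one (Theorem~\ref{thm:main}).
This yields an exact criterion for \eqref{eq:star} to be a pushout
(Corollary~\ref{cor:iff}).
\item If $\C$ has finite colimits and $\A$ contains the split monos, these
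corelations are ordinary corelations in a category of fractions of $\C$, whose
opposite is exact Mal'cev (Theorem~\ref{thm:malcev}).
\item If $\C$ is pointed and $\A=\C$, with no other hypothesis, this category of
fractions is abelian (Theorem~\ref{thm:abelian}).
\item There is a pair $(\C,\A)$ satisfying all the hypotheses of \cite{FZ}
except the one on comparison maps, whose pushout is not equivalent to the
corelations of any finitely cocomplete category
(Proposition~\ref{prop:counter}).
\end{itemize}

Several ingredients come from earlier work. Quotients of span categories by a
stable class of morphisms are studied by Hosseini, Shir Ali Nasab, Tholen and
Yeganeh \cite{HST,HSTY}. Passing from such a quotient to a regular category, or
to a category of fractions, follows ideas of Freyd and Scedrov \cite{FS} and
B\'enabou \cite{Ben}. The link between comparison maps and exact Mal'cev
categories is due to Carboni, Kelly and Pedicchio \cite{CKP}. The closest
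precedent for the abelian quotient is Rump's theorem that an integral preabelian
category becomes abelian when its bimorphisms are inverted
\cite[p.~173]{Rump}; see also \cite{BM}. We assume neither additivity nor
integrality.

\subsection*{Synopsis}
Section~\ref{sec:corel} introduces corelations relative to a stable class and
gives a presentation of the pushout. Section~\ref{sec:main} states the main
theorem and derives its consequences. Section~\ref{sec:ex} contains examples and
the counterexample, and Section~\ref{sec:concl} concludes. Theorems
\ref{thm:main} and \ref{thm:malcev} are proved in Appendices \ref{app:main} and
\ref{app:malcev}.

\subsection*{Conventions}
Composition is diagrammatic: $fg$ means $f$ followed by $g$. Categories are
small relative to some universe. A \emph{quotient} of a category is its quotient
by a congruence on the hom-sets. A factorisation system $(\E,\M)$ is
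\emph{costable} if $\M$ is stable under pushout.

\section{Corelations and comparison maps}\label{sec:corel}

Let $\C$ have pushouts. The arrows of $\Cospan(\C)$ are isomorphism classes of
cospans, composed by pushout. Exchanging the legs is an involution $(-)^\circ$.
We identify a morphism $f$ of $\C$ with the cospan $(f,1)$, so that the cospan
$(f,g)$ equals $fg^\circ$.

\begin{defn}
Fix a quotient of $\Cospan(\C)$. A morphism $f$ is \textbf{injective} in it if
$ff^\circ=1$, and \textbf{surjective} if $f^\circ f=1$. A commutative square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix@=18pt{R\ar[r]^q\ar[d]_p & V\ar[d]^g\\ U\ar[r]_f & N}}
\end{equation}
of $\C$ is \textbf{exact} in it if $p^\circ q=fg^\circ$.
\end{defn}

In every quotient, pushout squares are exact and epis are surjective. Given
\eqref{eq:square}, we always write $U\xrightarrow{f'}Q\xleftarrow{g'}V$ for the
pushout of $(p,q)$. The \textbf{comparison map} of the square is the morphism
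$w\colon Q\to N$ with $f'w=f$ and $g'w=g$.

\begin{defn}
A \textbf{stable class} is a subcategory $\W\subseteq\C$ that contains the
isomorphisms and is stable under pushout. For cospans, put $(f,g)\sim_\W(h,k)$
if $fu=hv$ and $gu=kv$ for some $u,v\in\W$. We write $\Corel_\W(\C)$ for
$\Cospan(\C)/{\sim_\W}$.
\end{defn}

This is the dual of the construction in \cite{HSTY}. For a costable
factorisation system $(\E,\M)$, the category $\Corel_\M(\C)$ is the category
$\Corel(\C)$ of \cite{FZ}.

\begin{lem}\label{lem:W}
The relation $\sim_\W$ is the least congruence making every morphism of $\W$
injective. A morphism $m$ is injective in $\Corel_\W(\C)$ if and only if
$mu\in\W$ for some $u\in\W$. If $\C$ has finite coproducts, then $\sim_\W$ is a
monoidal congruence on $(\Cospan(\C),+)$.
\end{lem}
\begin{proof}
Transitivity follows by pushing out two morphisms of $\W$. Composing $(fu,gu)$
with another cospan replaces $u$ by a pushout of $u$, so $\sim_\W$ is a
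congruence. It is the least one as stated because
$(fu)(gu)^\circ=f(uu^\circ)g^\circ$. The second claim unfolds
$(m,m)\sim_\W(1,1)$. The third holds because $Z+u$ is a pushout of $u$.
\end{proof}

We need only enough structure to form the diagram whose pushout we seek.

\begin{ass}\label{ass}
The category $\C$ has pushouts. The subcategory $\A$ contains all isomorphisms,
and each cospan in $\A$ has a pullback in $\C$ whose projections lie in $\A$.
\end{ass}

Call these pullback squares \textbf{$\A$-squares}. They define the composition
of $\Span(\A)$. As in \cite{FZ}, $\A+_{|\A|}\A^\op$ is the category of zigzags
in $\A$, that is, $\A$ and $\A^\op$ glued along their objects. Let
$\PP=\PP(\C,\A)$ be the pushout in $\Cat$ of
\[\Cospan(\C)\longleftarrow\A+_{|\A|}\A^\op\longrightarrow\Span(\A).\]

\begin{lem}\label{lem:pres}
$\PP$ is the quotient of $\Cospan(\C)$ by the least congruence making all
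$\A$-squares exact.
\end{lem}
\begin{proof}
Let $\Phi$ be a functor on $\Cospan(\C)$. If $(\Phi,\Psi)$ is a cocone, then
$\Psi$ must send the span $(p,q)$ to $\Phi(p^\circ q)$. This formula preserves
composition exactly when $\Phi(fg^\circ)=\Phi(p^\circ q)$ for every $\A$-square.
\end{proof}

In particular, a mono $m\in\A$ is injective in $\PP$. Indeed the pullback of
$(m,m)$ is $(1,1)$. The comparison map of this square is $m$ itself.

\section{Main theorem: computing the pushout}\label{sec:main}

Throughout this section Assumption~\ref{ass} holds, and $\W$ denotes the least
stable class containing the comparison maps of $\A$-squares. Thus $\W$ consists
of the finite composites of pushouts of these maps.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
$\Corel_\W(\C)$ is a quotient of $\PP$. The two coincide, so that
\[
\xymatrix@R=18pt@C=40pt{
\A+_{|\A|}\A^\op \ar[r]\ar[d] & \Span(\A)\ar[d]\\
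\Cospan(\C)\ar[r] & \Corel_\W(\C)}
\]
is a pushout in $\Cat$, in each of the following cases.
\begin{enumerate}
\item[(a)] Every pushout of a comparison map of an $\A$-square is a mono in $\A$.
\item[(b)] $\C$ has finite coproducts, and each functor $Z+-$ sends $\A$-squares
to $\A$-squares.
\item[(c)] $\C$ has a zero object and pullbacks, and $\A$ is stable under
pullback and contains the split monos.
\end{enumerate}
Moreover, whenever $\C$ has finite coproducts, $\sim_\W$ is the least monoidal
congruence on $(\Cospan(\C),+)$ making the $\A$-squares exact. Hence
$\PP=\Corel_\W(\C)$ if and only if $+$ descends to $\PP$.
\end{thm}

Under the hypotheses of \cite[Theorem 3.1]{FZ}, case (a) holds and $\W=\M$, so
that theorem is recovered. Cases (b) and (c) place no condition on the
comparison maps, which need not even be monic.

The proof is in Appendix~\ref{app:main}. The difficulty is that exactness of a
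square gives $f'ww^\circ g'^\circ=f'g'^\circ$, and $f'$ and $g'$ cannot be
cancelled. They can be removed once the square is known to remain exact after
adding an arbitrary summand $Z$. In case (b) this is given. In case (c) we
deduce it by comparing $Z+-$ with $Z\times-$.

\begin{cor}\label{cor:iff}
Let $(\E,\M)$ be a costable factorisation system on $\C$. In each of the cases
(a)--(c), the functor $\Cospan(\C)\to\Corel(\C)$ is part of a pushout
\eqref{eq:star} if and only if
\begin{enumerate}
\item[(i)] the comparison map of every $\A$-square lies in $\M$, and
\item[(ii)] for every $m\in\M$ there is $u\in\W$ with $mu\in\W$.
\end{enumerate}
If $\M$ consists of monos in $\A$, then (i) alone is necessary and sufficient,
and none of (a)--(c) need be assumed.
\end{cor}
\begin{proof}
Suppose an $\A$-square is exact in $\Corel(\C)$. Then $f'wu=f'v$ and $g'wu=g'v$
for some $u,v\in\M$. Hence $wu=v$, and $w\in\M$ by the cancellation property of
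factorisation systems. So (i) is necessary for \eqref{eq:star} to commute.

Given (i), we have $\W\subseteq\M$, so $\Corel(\C)$ is a quotient of
$\Corel_\W(\C)=\PP$. By Lemma~\ref{lem:W} they coincide exactly when (ii) holds.
Finally, if $\M$ consists of monos in $\A$, then (i) implies (a) and $\W=\M$.
\end{proof}

Replacing $\C$ by $\C^\op$ gives the dual of each result in this section, about
relations and the pushout of $\Span(\C)$ and $\Cospan(\A)$.

\subsection{The case of props}

\begin{cor}
Let $\C$ be a prop and $\A$ a sub-prop, and suppose that $\oplus$ preserves
pushouts and $\A$-squares. Then $\PP$ is also the pushout of $\Cospan(\C)$ and
$\Span(\A)$ over $\A+\A^\op$ in $\Prop$. If $\oplus$ is the coproduct, this
pushout is $\Corel_\W(\C)$.
\end{cor}
\begin{proof}
The equations in Lemma~\ref{lem:pres} are closed under tensoring with
identities, so they generate a monoidal congruence. The proof of that lemma then
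applies to prop morphisms. If $\oplus$ is the coproduct, case (b) holds.
\end{proof}

The hypotheses on $\oplus$ are those used in \cite[Theorem 3.6]{FZ} to make
$\Cospan(\C)$ and $\Span(\A)$ into props. So for cocartesian props the pushout
is determined without any additional assumption.

\subsection{The Mal'cev case}

A category is \emph{regular} if it has finite limits and pullback-stable (strong
epi, mono) factorisations. A regular category is \emph{exact} if every
equivalence relation is a kernel pair, and \emph{Mal'cev} if every relation $r$
satisfies $rr^\circ r=r$ \cite{CKP}.

\begin{thm}\label{thm:malcev}
Suppose that $\C$ has finite colimits and $\A$ contains the split monos. Let
$\Sigma$ be the class of morphisms of $\C$ that are invertible in
$\Corel_\W(\C)$, and let $L\colon\C\to\D=\C[\Sigma^{-1}]$ be the localisation.
\begin{enumerate}
\item $\Sigma$ admits a calculus of left fractions, $\D$ has finite colimits,
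and $L$ preserves them.
\item $\D^\op$ is an exact Mal'cev category, and $L$ induces an isomorphism
\[\Corel_\W(\C)\cong\Corel(\D)=\Rel(\D^\op),\]
where $\D$ carries the (epi, strong mono) factorisation system.
\item $L$ sends the comparison maps of $\A$-squares to strong monos. Every
pushout-preserving functor with this property, into a category with pushouts and
a costable (epi, strong mono) factorisation system, factors uniquely through $L$.
\end{enumerate}
\end{thm}

The proof, in Appendix~\ref{app:malcev}, also describes $\Sigma$ within $\C$.
Put $\Wb=\{m: mn\in\W\text{ for some }n\}$. Then $s\colon X\to Y$ lies in
$\Sigma$ exactly when both $s$ and its codiagonal $Y+_XY\to Y$ lie in $\Wb$.

Every exact Mal'cev category occurs as $\D^\op$. Indeed, a regular category is
exact Mal'cev if and only if every span of regular epis has a pushout and the
induced map to the pullback is a regular epi \cite[Theorem 5.7]{CKP}. So we may
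take $\C$ to be its opposite and $\A$ the regular monos of $\C$.

\subsection{The abelian case}

For abelian $\C$, the pushout $\PP(\C,\C)$ is $\Rel(\C)$
\cite[Corollary 3.4]{FZ}. The next theorem treats every pointed category. A
functor is \emph{exact} if it preserves finite limits and finite colimits.

\begin{thm}\label{thm:abelian}
Let $\C$ have pullbacks, pushouts and a zero object, and take $\A=\C$. Then
$\D=\C[\Sigma^{-1}]$ is abelian, and
\[
\xymatrix@R=18pt@C=40pt{
\C+_{|\C|}\C^\op \ar[r]\ar[d] & \Span(\C)\ar[d]\\
\Cospan(\C)\ar[r] & \Corel(\D)\cong\Rel(\D)}
\]
is a pushout in $\Cat$. The functor $L\colon\C\to\D$ is exact, and every exact
functor from $\C$ to an abelian category is the composite of $L$ with a unique
exact functor.
\end{thm}
\begin{proof}
Theorems \ref{thm:main}(c) and \ref{thm:malcev} identify $\Corel(\D)$ with
$\PP$, sending a cospan $(a,b)$ to $ab^\circ$. Now $\PP$ is generated by the
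arrows $f$ and $f^\circ$, subject to functoriality and the exactness of all
pullback and pushout squares. This presentation is unchanged if we replace $\C$
by $\C^\op$ and exchange $f$ with $f^\circ$. The two theorems applied to
$\C^\op$ therefore produce the same class $\Sigma$. They show that $\D$ is
regular, that $L$ preserves finite limits, and that $(a,b)\mapsto a^\circ b$
identifies $\Rel(\D)$ with $\PP$. In particular $\D$ is pointed, and both its
pullback and its pushout squares are exact in $\PP$.

Let $a\colon X\to Y$ be a mono in $\D$, with cokernel $c\colon Y\to Z$, and let
$K\to Y$ be the kernel of $c$. The cospan $Y\to Z\leftarrow0$ is the pushout of
$Y\leftarrow X\to0$ and has pullback $Y\leftarrow K\to0$. So these two spans are
equal in $\Rel(\D)$. Both are jointly monic, hence they are isomorphic, and $a$
is a kernel. Dually, every epi is a cokernel. A pointed, finitely complete and
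finitely cocomplete category with these two properties is abelian
\cite[Chapter 2]{Freyd}.

An exact functor to an abelian category sends comparison maps of pullback
squares to strong monos. By Theorem~\ref{thm:malcev}(3) it factors uniquely
through $L$. The factor is exact, since by the two calculi of fractions every
span and every cospan of $\D$ is isomorphic to the image of one in $\C$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Finite sets}
Let $\C=\mathsf F$ be the prop of functions, and $\A$ any sub-prop stable under
pullback. Case (b) holds. Over a point $x$ of the apex, a comparison map has a
one-point fibre if $f^{-1}x$ and $g^{-1}x$ are both non-empty. Otherwise its
fibre is $f^{-1}x+g^{-1}x$. This leaves exactly three possible pushouts.

If $\A$ consists of surjections, then $\W$ consists of bijections and
$\PP=\Cospan(\mathsf F)$. Otherwise $\A$ contains $0\to1$, so $\W$ contains all
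injections. If $\A$ consists of injections, $\PP$ is the prop of equivalence
relations. In the remaining case $\A$ contains some $n\to1$ with $n\ge2$, which
is the comparison map for $n\to1\leftarrow0$. Then $\W=\mathsf F$ and $\PP$ is
terminal.

\subsection{Topological spaces}
Let $\C=\mathsf{Top}$ and let $\A$ be the subspace embeddings, so that (b)
holds. Comparison maps are injections but need not be embeddings. Thus
\eqref{eq:star} fails for the (surjection, embedding) factorisation system. We
show that it holds for (quotient map, injection), although here
$\M\not\subseteq\A$.

Let $Z$ be a space with a point $z$. Give $Z\sqcup\{*\}$ the topology whose
proper open sets are the open sets of $Z$. The subspaces $Z$ and $\{*\}$ yield a
comparison map out of $Z+1$. Its pushout along $[1,z]$ is a bijection
$Z\to Z_1$, where no proper open set of $Z_1$ contains $z$. Repeat this for
$Z_1$, now using the topology whose non-empty open sets are the $O\cup\{*\}$
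with $O$ open. The result is the map to the indiscrete space $Z_{\rm ind}$,
which therefore lies in $\W$.

An injection $X\to Y$ followed by $Y\to Y_{\rm ind}$ is $X\to X_{\rm ind}$
followed by an embedding. So Corollary~\ref{cor:iff} applies, and $\PP$ is
equivalent to the category of corelations of sets.

\subsection{Graded algebras}
Let $\C$ be the category of non-unital associative algebras
$B=\bigoplus_{n\ge1}B_n$ over a field $k$, and let $\A=\C$. The comparison map
$B+B'\to B\times B'$ is not monic in general, so \cite[Theorem 3.1]{FZ} does not
apply for any factorisation system. We claim that $\PP$ is equivalent to the
category of linear relations over $k$, by taking degree one parts.

The functor $B\mapsto B_1$ has both adjoints, so it is exact and inverts
$\Sigma$. Conversely, $B_{\ge2}$ is a quotient of a free algebra $T$ on
generators $y_i$ of degrees $d_i\ge2$. Let $T'$ be free on one generator $x$ of
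degree $1$, and $T''$ free on generators $z_i$ of degrees $d_i-1$. Then
$y_i\mapsto xz_i$ embeds $T$ in the kernel of $T'+T''\to T'\times T''$. By
Theorem~\ref{thm:abelian}, $L$ is exact and inverts this last map. Hence $LT=0$
and $LB_{\ge2}=0$, so $L$ inverts the reflection $B\to B_1$. Thus $\Sigma$
consists of the maps invertible in degree one, and $\D$ is equivalent to the
category of vector spaces.

\subsection{Two additive categories}
Take $\A=\C$. For finitely generated free modules over a principal ideal domain,
tensoring with the field of fractions $k$ is exact. A matrix invertible over $k$
is both mono and epi, so $L$ inverts it. Clearing denominators gives
$\D\cong\Vect_k$. This recovers the pushout of Bonchi, Soboci\'nski and Zanasi
\cite{BSZ}, discussed in \cite[Section 4.8]{FZ}.

For Banach spaces and bounded maps, the pushout collapses. The endomorphism
$(y_n)\mapsto(2^{-n}y_n)$ of $\ell^2(Y)$ has dense range, so it is epi. Its
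pullback along $Y\to\ell^2(Y)$, $y\mapsto(2^{-n}y)$, is $0\to Y$. Since $L$ is
exact and $\D$ is abelian, $LY=0$ for every $Y$.

\subsection{Relations of algebras}
Let $\C$ be any variety of algebras and $\A$ its surjections. Joins of
congruences are transitive closures, so $Z\times-$ preserves pushouts of
surjections. The duals of Theorems \ref{thm:main}(b) and \ref{thm:malcev} show
that the pushout of $\Span(\C)$ and $\Cospan(\A)$ is the category of relations
of an exact Mal'cev localisation of $\C$. By Corollary~\ref{cor:iff} and
\cite[Theorem 5.7]{CKP}, the canonical functor to $\Rel(\C)$ is the pushout
coprojection exactly when $\C$ is Mal'cev.

\subsection{Non-example: a pushout that is not a category of corelations}
Let $k=\mathbb F_2$. Obtain $\C$ from the category $\Vect_k$ of the spaces $k^n$
by adjoining a new strict initial object $\varnothing$. Pullbacks and pushouts
of vector spaces are unchanged. A cospan with foot $\varnothing$ has pullback
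$\varnothing$, and pushouts under $\varnothing$ are coproducts. There is a
costable factorisation system in which $\M$ consists of the linear injections
and $1_\varnothing$; the map $\varnothing\to X$ factors through $0$. With
$\A=\C$, all hypotheses of \cite[Theorem 3.1]{FZ} hold except the one on
comparison maps.

\begin{prop}\label{prop:counter}
$\PP(\C,\C)$ admits no closed monoidal structure. Consequently it is not
equivalent to $\Corel_{\mathcal V}(\mathcal B)$ for any finitely cocomplete
category $\mathcal B$ and stable class $\mathcal V$, nor to a category of
relations in a finitely complete category.
\end{prop}
\begin{proof}
Let $\T$ be the quotient of $\Rel(\Vect_k)$ that identifies, in each hom-set,
all relations factoring through $0$. We first show that $\PP\simeq\T$.

The functor $\C\to\Vect_k$ sending $\varnothing$ to $0$ is left adjoint to the
inclusion. It therefore induces $\Cospan(\C)\to\Rel(\Vect_k)\to\T$. Every
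pullback square becomes exact in $\T$: this is clear for squares of vector
spaces, and otherwise both sides factor through $0$. We obtain $\PP\to\T$.

In the other direction, the inclusion induces a full functor
$\Rel(\Vect_k)=\PP(\Vect_k,\Vect_k)\to\PP$. The map $\varnothing\to0$ is mono
and epi, hence invertible in $\PP$. Every arrow of $\PP$ is represented by a
span, and there is only one span between $\varnothing$ and a given object. So
$0\cong\varnothing$ is a zero object of $\PP$. We obtain a full, essentially
surjective functor $\T\to\PP$. It is faithful because $\T\to\PP\to\T$ is the
identity.

A linear relation amounts to a subquotient of its domain, a subquotient of its
codomain, and an isomorphism between them. It factors through $0$ exactly when
these subquotients vanish. The number of one-dimensional subquotients of $k^c$
is $n_c=\sum_{U\subseteq k^c}(2^{\dim U}-1)$. This equals $0,1,6,35$ for
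$c=0,1,2,3$, and is at least $120$ for $c\ge4$. Hence
\[|\T(k,k^c)|=1+n_c,\qquad |\T(k^2,k^2)|=1+6^2+|\mathrm{GL}_2(k)|=43.\]

Suppose $\T$ is monoidal closed with unit $I$. Then $\T(I,I)$ is commutative, so
$I$ is $0$ or $k$. Also $\T(k^2,k^2)\cong\T(I,k^c)$ for some $c$. But no set
$\T(0,k^c)$ or $\T(k,k^c)$ has $43$ elements.

Finally, $\Corel_{\mathcal V}(\mathcal B)$ is a monoidal quotient of the compact
closed category $\Cospan(\mathcal B)$, so it is compact closed. The case of
relations is dual.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

For cocartesian props, and for pointed categories when $\A$ contains the split
monos, the hypothesis on comparison maps in \cite{FZ} can be dropped. Merging
the theories of spans and cospans still presents a category of corelations, and
the comparison maps determine which one. For arbitrary categories with finite
coproducts, the same holds for the monoidal theory that they generate. Outside
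the cases of Theorem~\ref{thm:main} we have no description of the pushout in
$\Cat$ beyond Lemma~\ref{lem:pres}. Proposition~\ref{prop:counter} shows that a
general description would need more than corelations.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We begin with three lemmas. If $S$ is a square, $Z+S$ and $Z\times S$ denote its
images under $Z+-$ and $Z\times-$.

\begin{lem}\label{lem:pad}
Let $\C$ have finite coproducts, and let $S$ be a commutative square
\eqref{eq:square} with comparison map $w\colon Q\to N$. Let $v\colon Z\to Z'$ be
the pushout of $w$ along some $z\colon Q\to Z$. Then $v$ is injective in every
quotient of $\Cospan(\C)$ in which $Z+S$ is exact.
\end{lem}
\begin{proof}
Put $a=[1,f'z]\colon Z+U\to Z$ and $b=[1,g'z]\colon Z+V\to Z$. The cospan
$a^\circ(Z+f)(Z+g)^\circ b$ is the colimit of
\[Z\xleftarrow{\ a\ }Z+U\longrightarrow Z+N\longleftarrow Z+V
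\xrightarrow{\ b\ }Z,\]
with its two outer legs. In a cocone, the maps on the two outer copies of $Z$
and on the middle summand $Z$ all agree. So a cocone is a pair of maps $s$ on
$Z$ and $t$ on $N$ with $f'zs=ft$ and $g'zs=gt$. These equations say that
$zs=wt$. Hence
\[a^\circ(Z+f)(Z+g)^\circ b=vv^\circ.\]
The same computation for the pushout square, whose comparison map is $1_Q$,
gives $a^\circ(Z+f')(Z+g')^\circ b=1$. Since $Z+-$ preserves pushouts, exactness
of $Z+S$ says that $(Z+f)(Z+g)^\circ=(Z+f')(Z+g')^\circ$. So $vv^\circ=1$.
\end{proof}

\begin{lem}\label{lem:split}
Suppose $\A$ contains the split monos. In $\PP$, and so in each of its
quotients, every morphism $f$ of $\C$ has the following properties.
\begin{enumerate}
\item $ff^\circ f=f$.
\item If $fg$ is injective for some $g$, then $f$ is injective.
\item $f$ factors in $\C$ as $et$, with $e$ surjective and $t$ a mono in $\A$.
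\end{enumerate}
\end{lem}
\begin{proof}
Let $(i,j)$ be the cokernel pair of $f$. Then $i$ and $j$ are split monos, so
they lie in $\A$ and are injective. Thus
$ff^\circ f=fij^\circ=fjj^\circ=f$, which is (1). For (2),
\[ff^\circ=ff^\circ\,fgg^\circ f^\circ=fgg^\circ f^\circ=1.\]
For (3), $i$ and $j$ have a common retraction, so their pullback has the form
$(t,t)$, with $t$ a mono in $\A$. Since $fi=fj$, we can write $f=et$. Exactness
gives $t^\circ t=ij^\circ=f^\circ f$. As $tt^\circ=1$, we get
$e^\circ e=t(f^\circ f)t^\circ=tt^\circ tt^\circ=1$.
\end{proof}

\begin{lem}\label{lem:kappa}
In case (c), the canonical map $\kappa_X\colon Z+X\to Z\times X$ is injective in
$\PP$ for all objects $Z$ and $X$.
\end{lem}
\begin{proof}
The map $\kappa_X$ is the comparison map of the square $S$ with corner $0$ and
cospan $Z\xrightarrow{\langle1,0\rangle}Z\times X\xleftarrow{\langle0,1\rangle}X$.
We claim that $Y+S$ is an $\A$-square for every $Y$. Its four sides are split
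monos, so it remains to show that it is a pullback.

Write $\iota_Z\colon Y\to Y+Z$ for the coprojection and $\rho_Z=[1,0]$ for its
retraction, and similarly for $X$. Suppose $u\colon T\to Y+Z$ and
$v\colon T\to Y+X$ agree in $Y+(Z\times X)$. Composing with the maps induced by
the two projections gives $u=v\rho_X\iota_Z$ and $v=u\rho_Z\iota_X$. Then
$u\rho_Z=v\rho_X$ is a mediating map $T\to Y$. It is unique because $\iota_Z$ is
mono.

Now apply Lemma~\ref{lem:pad} to the square $Y+S$ with $Y=Z+X$, pushing
$\kappa_X$ out along the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $\Corel_\W(\C)$ an $\A$-square satisfies
$fg^\circ=f'ww^\circ g'^\circ=f'g'^\circ=p^\circ q$. So $\Corel_\W(\C)$ is a
quotient of $\PP$ by Lemma~\ref{lem:pres}. Injective morphisms are closed under
composition. By Lemma~\ref{lem:W}, the two categories therefore coincide as soon
as every pushout of a comparison map of an $\A$-square is injective in $\PP$.

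In case (a) this holds because monos in $\A$ are injective. In case (b) it
follows from Lemma~\ref{lem:pad}.

In case (c), by Lemma~\ref{lem:pad} it suffices to show that $Z+S$ is exact in
$\PP$ for each $\A$-square $S$. The square $Z\times S$ is a pullback whose sides
are pullbacks of those of $S$, so it is an $\A$-square. Let
$Z\times U\xrightarrow{f''}Q''\xleftarrow{g''}Z\times V$ be the pushout of
$(Z\times p,Z\times q)$. Then $(Z\times f)(Z\times g)^\circ=f''g''^\circ$ in
$\PP$.

Since $\kappa$ is natural and $Z+-$ preserves pushouts, there is a map
$c\colon Z+Q\to Q''$ with $(Z+f')c=\kappa_Uf''$ and $(Z+g')c=\kappa_Vg''$. The
maps $Z\times f'$ and $Z\times g'$ induce $d\colon Q''\to Z\times Q$, and
$cd=\kappa_Q$. So $c$ is injective by Lemmas \ref{lem:kappa} and
\ref{lem:split}(2). Using also that $\kappa_N$ is injective, we compute
\begin{align*}
(Z+f)(Z+g)^\circ
&=(Z+f)\,\kappa_N\kappa_N^\circ\,(Z+g)^\circ
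 =\kappa_U\,(Z\times f)(Z\times g)^\circ\,\kappa_V^\circ\\
&=\kappa_U\,f''g''^\circ\,\kappa_V^\circ
 =(Z+f')\,cc^\circ\,(Z+g')^\circ\\
&=(Z+f')(Z+g')^\circ=(Z+p)^\circ(Z+q).
\end{align*}
This proves case (c).

Finally, let $\C$ have finite coproducts. A monoidal congruence that makes $S$
exact also makes $Z+S$ exact. If it does so for all $\A$-squares, it contains
$\sim_\W$ by Lemmas \ref{lem:pad} and \ref{lem:W}. Since $\sim_\W$ is itself
such a congruence, it is the least one.
\end{proof}

\section{Proof of Theorem~\ref{thm:malcev}}\label{app:malcev}

Write $\Q=\Corel_\W(\C)$. In this appendix, \emph{injective}, \emph{surjective}
and \emph{exact} refer to $\Q$. By Lemmas \ref{lem:W} and \ref{lem:split}(2),
the injective morphisms of $\C$ form the class
$\Wb=\{m: mn\in\W\text{ for some }n\}$. This class is stable under pushout,
because a pushout of $m$ is a left factor of a pushout of $mn$. By
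Lemma~\ref{lem:split}(1), $\Sigma$ consists of the morphisms that are both
injective and surjective, and the inverse of $s\in\Sigma$ in $\Q$ is $s^\circ$.

\begin{lem}\label{lem:coeq}
Parallel morphisms of $\C$ are equal in $\Q$ if and only if their coequaliser
lies in $\Wb$, and it then lies in $\Sigma$. A morphism is surjective if and
only if the legs of its cokernel pair are equal in $\Q$, that is, if and only if
its codiagonal lies in $\Wb$.
\end{lem}
\begin{proof}
If $(f,1)\sim_\W(g,1)$, then $fu=gu$ for some $u\in\W$, and the coequaliser $c$
is a left factor of $u$. Conversely, if $cc^\circ=1$ then
$f=fcc^\circ=gcc^\circ=g$ in $\Q$. Being epi, $c$ is always surjective.

Let $(i,j)$ be the cokernel pair of $s$, so that $s^\circ s=ij^\circ$. If
$(i,j)\sim_\W(1,1)$, then $iu=ju$ for some $u\in\W$, so $i=j$ in $\Q$.
Conversely, $i=j$ in $\Q$ gives $ij^\circ=jj^\circ=1$. The codiagonal is the
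coequaliser of $i$ and $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:malcev}]
\emph{Fractions.} The codiagonal of a pushout of $s$ is a pushout of the
codiagonal of $s$. Hence $\Sigma$ is a stable class. If $sf=sg$ with
$s\in\Sigma$, then $f=g$ in $\Q$, so $f$ and $g$ are coequalised by a morphism
of $\Sigma$. Thus $\Sigma$ admits a calculus of left fractions. By
\cite[Chapter I, \S\S2--3]{GZ}, the morphisms of $\D$ have the form
$Lf\,(Ls)^{-1}$, the category $\D$ has finite colimits, and $L$ preserves them.
This proves (1).

Every span in $\D$ comes from $\C$, up to isomorphisms at its feet. Taking a
common denominator, every cospan in $\D$ comes from $\C$, up to an isomorphism
at its apex. The induced functor $\D\to\Q$ sends $Lf\,(Ls)^{-1}$ to $fs^\circ$.
It is faithful, by common denominators and Lemma~\ref{lem:coeq}, so we regard
$\D$ as a subcategory of $\Q$.

\medskip\noindent\emph{The factorisation system.} A morphism $a=fs^\circ$ of
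$\D$ is injective, or surjective, exactly when $f$ is. Hence $a$ is invertible
in $\D$ exactly when it is both, and then $a^{-1}=a^\circ$. Since $L$ preserves
cokernel pairs, Lemma~\ref{lem:coeq} shows that the epis of $\D$ are its
surjective morphisms.

Let $\M_\D$ be the class of injective morphisms of $\D$. It consists of monos,
and it is a stable class by the description of spans in $\D$. We have
$aa^\circ a=a$ for all $a$ in $\D$, so $\M_\D$ is closed under left factors, as
in Lemma~\ref{lem:split}(2). By Lemma~\ref{lem:split}(3), every morphism of $\D$
is an epi followed by a morphism of $\M_\D$.

For orthogonality, suppose $ev=um$ with $e$ epi and $m\in\M_\D$. The pushout of
$e$ along $u$ is an epi and a left factor of $m$, so it is invertible. This
gives a diagonal, which is unique because $e$ is epi. So the epis and $\M_\D$
form a costable factorisation system, $\M_\D$ is the class of strong monos, and
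$\D^\op$ is regular.

\medskip\noindent\emph{Corelations.} Pushout squares of $\D$ come from $\C$ up
to isomorphism, so they are exact. Hence $(a,b)\mapsto ab^\circ$ is a functor
$\Cospan(\D)\to\Q$. It descends to $\Corel(\D)$ by Lemma~\ref{lem:W}. In the
other direction, $L$ sends $\W$ into $\M_\D$ and induces $\Q\to\Corel(\D)$. This
functor is full, by the description of cospans in $\D$, and the composite
$\Q\to\Corel(\D)\to\Q$ is the identity. So the two functors are mutually
inverse.

\medskip\noindent\emph{The exact Mal'cev property.} We claim that for every
cospan $(a,b)$ in $\M_\D$ there are $p,q\in\M_\D$ with
\begin{equation}\label{eq:complete}
pa=qb\qquad\text{and}\qquad ab^\circ=p^\circ q.
\end{equation}
We may assume that $a$ and $b$ come from $\C$. Factor them as $a=et$ and
$b=e't'$ by Lemma~\ref{lem:split}(3). Then $e$ and $e'$ are also injective, so
they lie in $\Sigma$. Let $(p_0,q_0)$ be the pullback of $(t,t')$ in $\C$. Its
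legs are monos in $\A$ and the square is exact. So $p=p_0e^\circ$ and
$q=q_0e'^\circ$ satisfy \eqref{eq:complete}.

Now factor both legs of a cospan representing an arbitrary $r\in\Q$. By
\eqref{eq:complete} we obtain $r=e\,p^\circ q\,e'^\circ$, with $e,e'$ surjective
and $p,q$ injective. Then
\[
rr^\circ r
=e\,p^\circ q\,(e'^\circ e')\,q^\circ p\,(e^\circ e)\,p^\circ q\,e'^\circ
=e\,p^\circ(qq^\circ)(pp^\circ)q\,e'^\circ=r.
\]
So $\D^\op$ is Mal'cev.

An equivalence relation in $\D^\op$ is, in $\D$, a jointly epic cospan $(a,b)$
whose legs have a common retraction. The legs thus lie in $\M_\D$, and the
retraction forces $p=q$ in \eqref{eq:complete}. So $(a,b)$ represents the same
corelation as the cokernel pair of $p$. Both cospans are jointly epic, so they
are isomorphic \cite[Proposition 2.1]{FZ}. Hence $\D^\op$ is exact, which
completes (2).

\medskip\noindent\emph{The universal property.} The functor $L$ sends $\W$ into
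$\M_\D$, the class of strong monos. Let $F$ be any functor as in (3). Strong
monos in its codomain form a stable class closed under left factors, so $F$
sends $\Wb$ to strong monos. For $s\in\Sigma$, both $Fs$ and its codiagonal are
therefore strong monos. The codiagonal is a split epi, so it is invertible,
which means that $Fs$ is epi. An epic strong mono is invertible. Thus $F$
inverts $\Sigma$ and factors uniquely through $L$.
\end{proof}

\end{document}
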